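\documentclass[10pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\BA}{\mathbb{A}}\newcommand{\BF}{\mathbb{F}}\newcommand{\BG}{\mathbb{G}}
\newcommand{\BP}{\mathbb{P}}\newcommand{\BQ}{\mathbb{Q}}\newcommand{\BX}{\mathbb{X}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CF}{\mathcal{F}}\newcommand{\CG}{\mathcal{G}}\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CK}{\mathcal{K}}\newcommand{\CL}{\mathcal{L}}\newcommand{\CM}{\mathcal{M}}
\newcommand{\CO}{\mathcal{O}}\newcommand{\CV}{\mathcal{V}}
\newcommand{\Fg}{\mathfrak{g}}\newcommand{\Fh}{\mathfrak{h}}\newcommand{\FS}{\mathfrak{S}}
\newcommand{\ol}{\overline}
\newcommand{\Fp}{\ol{\BF}_p}\newcommand{\Fl}{\ol{\BF}_\lambda}
\newcommand{\Ql}{\ol{\BQ}_\lambda}\newcommand{\Zl}{\ol{\BZ}_\lambda}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\Gal}{Gal}
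\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\pr}{pr}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Lie}{Lie}\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Frob}{Frob}
\renewcommand{\theenumi}{\alph{enumi}}\renewcommand{\labelenumi}{(\theenumi)}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}\newtheorem{Lem}[Thm]{Lemma}\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}\newtheorem{Ex}[Thm]{Example}\newtheorem{Ques}[Thm]{Question}
\numberwithin{equation}{section}
\title{Uniform semisimplicity of reductions and maximal geometric monodromy for families of compatible systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
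\maketitle

\begin{abstract}
B\"ockle, Gajda and Petersen proved that, at almost all places $\lambda$, the geometric monodromy group of a compatible system over a finite field extends to a semisimple group scheme whose special fiber is the Nori envelope of the residual image. Their exceptional set depends on the system. We make the theorem uniform. Start with any compatible system on a scheme of finite type over $\BZ$, twist it by Artin--Schreier and Kummer sheaves, and take its cohomology in an algebraic family. For all the resulting systems, the exceptional primes are either below one constant or belong to a bounded list that is read off from the multiplicative characters. The constant is independent of the characteristic, the finite field, the member of the family and the characters, although the coefficient fields have unbounded degree. In particular, for exponential sums given by polynomials of bounded degree, the number of exceptional primes is bounded in terms of the degree and the number of variables and polynomials.
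\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be a normal geometrically connected variety over a finite field, and let $(\rho_\lambda)_\lambda$ be a semisimple compatible system of representations of $\pi_1(X)$ with coefficients in a number field. Choose stable lattices, and suppose that the geometric monodromy groups are connected. The main theorem of B\"ockle, Gajda and Petersen \cite[Thm.~1.1]{BGP} states that, outside a finite set of places $\lambda$, the schematic closure of the geometric monodromy group is a semisimple group scheme, and that its special fiber is saturated and equals the Nori envelope of the residual geometric image.

Applications often involve infinitely many systems at once, and then one needs to know how the finite set varies. The standard source of such collections is the following. A \emph{datum} consists of a smooth morphism $X\to S$ and a morphism $f\colon Y\to X$ of schemes of finite type over $\BZ$, a compatible system $\CF_\bullet$ on $Y$, and morphisms
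\[ g\colon Y\to\BA^1,\qquad h\colon Y\to T:=\BG_m^r .\]
A \emph{parameter} is a pair $\xi=(s,\chi)$, where $s\in S(\Fp)$ for some prime $p$, and $\chi=(\chi_1,\dots,\chi_r)$ is a tuple of multiplicative characters in characteristic $p$. Let $\psi$ be a non-trivial character of $\BF_p$. For a generic point $\eta$ of $X_s$ and a place $\lambda$ of $\ol\BQ$ above a prime $\ell\ne p$, define the $\Ql$-representation of $\Gal(\ol\eta/\eta)$
\[ V_{\xi,\lambda}:=\Big(\bigoplus\nolimits_i H^i_c\big(Y_{\ol\eta},\CF_\lambda\otimes g^*\CL_\psi\otimes h^*\CL_\chi\big)\otimes\Ql\Big)^{\mathrm{ss}} .\]
It is the geometric monodromy representation behind the sums
\[ x\longmapsto\sum_{y\in Y_x(\BF_q)}\Tr(\Frob_y|\CF_\bullet)\,\psi(\Tr_{\BF_q/\BF_p}g(y))\,\chi_1(h_1(y))\cdots\chi_r(h_r(y)).\]
As $\xi$ varies, so do $p$, the field of definition of $s$, and the coefficient field, which contains the values of $\psi$ and $\chi$.

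For $v\in\BZ^r$ put $\chi^v=\prod_a\chi_a^{v_a}$ and $|v|=\max|v_a|$. Call a prime $\ell$ \emph{$B$-good for $\chi$} if $\ell>B$, $\ell\neq p$, and no $\chi^v$ with $|v|\le B$ has order $\ell^c$ with $c\ge1$. Every $\ell>B$ prime to $p\ord(\chi)$ is $B$-good. At most $B+(2B+1)^r$ primes are not $B$-good. Our main result is the following.

\begin{Thm}[Theorem~\ref{Thm-Irr} and Proposition~\ref{Prop-Group}]\label{Thm-Main}
For every datum there is an integer $B$ with the following property. Let $\xi=(s,\chi)$ be any parameter, $\eta$ any generic point of $X_s$, and $\lambda$ any place such that $\ell$ is $B$-good for $\chi$. Let $W$ be a subrepresentation of $V_{\xi,\lambda}$, realized over a finite extension $L$ of $\BQ_\ell$ with valuation ring $\CO$ and residue field $k$. Let $\Gamma\subset\GL(W)$ be the Galois image, $G$ its Zariski closure, and $\Gamma^o=\Gamma\cap G^o$. Let $\Lambda\subset W$ be any $\Gamma^o$-stable lattice and $\CG$ the schematic closure of $G^o$ in $\GL(\Lambda)$. Then:
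\begin{enumerate}
\item Every irreducible constituent of $W\otimes\Ql$ has irreducible reduction, and $\Gamma^o$ acts semisimply on $\Lambda\otimes k$.
\item The group scheme $\CG$ is semisimple over $\CO$, and $\CG_k$ is saturated.
\item The group $\CG_k$ is the Nori envelope of the image of $\Gamma^o$ in $\GL(\Lambda\otimes k)$.
\item If $L=\BQ_\ell$, then $\Gamma^o$ contains the image of $\widetilde\CG(\BZ_\ell)$, where $\widetilde\CG$ is the simply connected cover of $\CG$.
\end{enumerate}
\end{Thm}

The theorem of \cite{BGP} is the case where $S$ is the spectrum of a finite field, $Y=X$ is the regular locus of the given variety, $g=0$ and $r=0$. In Theorem~\ref{Thm-Main} the system $\CF_\bullet$ is arbitrary, and it need not lift to characteristic zero. For constant $\CF_\bullet$, the universal family of polynomials gives the following.

\begin{Cor}\label{Cor-Sums}
For every $d$ there is an integer $B(d)$ with the following property. Let $p$ be any prime, and let $u_1,\dots,u_c,g,h_1,\dots,h_r\in\Fp[x_1,\dots,x_m,y_1,\dots,y_{m'}]$ have degree at most $d$, with $c,r,m,m'\le d$. Let $Y$ be given by $u_1=\dots=u_c=0$ and $h_1\cdots h_r\neq0$, and let $f\colon Y\to\BA^m$ be the projection. Then for every $\chi$ the conclusions of Theorem~\ref{Thm-Main} hold at all $\lambda$ such that $\ell$ is $B(d)$-good for $\chi$. In particular:
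\begin{enumerate}
\item The number of exceptional primes $\ell$ is bounded in terms of $d$ alone.
\item If $p\ord(\chi)\ge B(d)$, then the conclusions, including (d) for $W=V_{\xi,\lambda}$, hold for every prime $\ell\equiv1\pmod{p\ord(\chi)}$.
\end{enumerate}
\end{Cor}

For a single system, the history runs through Larsen's theorem for a set of primes of density one \cite{Larsen}, the theorem of Cadoret, Hui and Tamagawa for cohomological systems \cite{CHT}, and Drinfeld's theorem on residual irreducibility \cite[Prop.~E.10.1]{Drinfeld}. Cadoret \cite{Cadoret} gave another approach to residual semisimplicity, and Hui \cite{Hui} constructed global models of the monodromy groups. None of these results is uniform in $p$ or $\chi$.

Uniformity was known in particular situations. For tame families over $\BZ$ with fixed characters it follows from strong approximation and specialization. Hall \cite{Hall} obtained it for orthogonal and symplectic families with suitable local monodromy. For Kloosterman sheaves, Gabber's bound \cite[Ch.~12]{KatzGKM} depends on $p$, and Perret-Gentil \cite{PG1} removed this dependence by using a regular unipotent local monodromy. His theorem, which also identifies the finite group at many places of higher degree, is the closest predecessor of ours. For the Birch sums $\sum_y\psi(y^3+ty)$, whose monodromy group is $\SL_2$ for large $p$ \cite[7.13]{KatzESDE}, the corresponding result in \cite[Thms.~5.5 and 5.10]{PG2} is for a set of primes of density one that depends on $p$. Corollary~\ref{Cor-Sums} gives the image $\SL_2(\BZ_\ell)$ for all large $p$ and all $\ell\equiv1\pmod p$. Theorem~\ref{Thm-Main} has no hypothesis on local monodromy or on the group $G$.

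The idea of the proof is to express residual reducibility through Betti numbers. We show that the existence of an invariant flag modulo $\lambda$ is detected by one cohomology group of an auxiliary complex, twisted by characters of the same kind as before. The parameters fall into finitely many \emph{types}, independent of $\lambda$, on which such Betti numbers are constant. Counterexamples at infinitely many $\ell$ can therefore be transported to one parameter, where they contradict the theorem for a single system.

Several ingredients are borrowed. Uniformity of Artin--Schreier twists in $p$ goes back to Katz and Laumon \cite{KL}. Generic vanishing on tori is due to Gabber and Loeser \cite{GL}; see also \cite{EK}. Constructibility uniform in $\ell$ was developed by Orgogozo \cite{Orgogozo}, and we prove directly the form that we need. We use Beilinson's basic lemma \cite{Beilinson} to avoid torsion in cohomology. Controlling monodromy through tensor powers of bounded degree is an idea of \cite{CHT}.

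The constant $B$ is not made explicit, and we do not bound the index of the image at the exceptional primes. The condition on the $\chi^v$ cannot be dropped, and no bound in terms of rank and ramification alone exists. We do not know whether such a bound exists once the degree of the coefficient field is bounded as well.

Section~\ref{Sec-Notation} fixes notation. Section~\ref{Sec-Betti} constructs the types. Section~\ref{Sec-Irr} proves uniform residual irreducibility, and Section~\ref{Sec-Sat} deduces Theorem~\ref{Thm-Main} from it. Section~\ref{Sec-Limits} contains the two counterexamples just mentioned.

\section{Notation}\label{Sec-Notation}

\begin{itemize}
\item Schemes are separated and, except for geometric points and fibers, of finite type over $\BZ$. A complex is \emph{lisse} if its cohomology sheaves are. Every projection is denoted by $\pr$.
\item The letter $\lambda$ denotes a finite place of $\ol\BQ$, and $\ell$ its residue characteristic. It determines an algebraic closure $\Ql$ of $\BQ_\ell$, with valuation ring $\Zl$ and residue field $\Fl$. Sheaves and representations with these coefficients are defined over finite extensions of $\BQ_\ell$, $\BZ_\ell$ and $\BF_\ell$. A bar on a sheaf or complex denotes derived reduction modulo $\lambda$. The \emph{length} of a representation is its number of composition factors over $\Ql$ or $\Fl$.
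\item A \emph{compatible system} on $Z$ consists of a number field $E\subset\ol\BQ$ and, for each finite place $\lambda$ of $E$, a lisse sheaf $\CF_\lambda$ of free $\CO_{E_\lambda}$-modules on $Z[1/\ell]$. We require that the characteristic polynomial of Frobenius at each closed point $z$ has coefficients in $E$ and is the same for all $\lambda$ prime to the characteristic of $z$. We extend scalars to $\Zl$.
\item For an algebraically closed field $k$, let $\BX(k)$ be the group of characters $\varprojlim\mu_m(k)\to\ol\BQ{}^\times$ of finite order. Its $\ell$-primary part is divisible. An element $\chi\in\BX(k)^r$ defines a Kummer sheaf $\CL_\chi$ on $T_k$. The reduction of this sheaf depends only on the prime-to-$\ell$ part $\chi^{(\ell)}$ of $\chi$.
\item We write $\chi\sim_N\chi'$ if for every $v$ with $|v|\le N$ the characters $\chi^v$ and $\chi'^v$ are either equal or both of order greater than $N$. This equivalence relation has finitely many classes.
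\item For each $p$ we fix $\psi$, with Artin--Schreier sheaf $\CL_\psi$. For $\xi=(s,\chi)$ we put $\CL_\xi=\CL_\psi\boxtimes\CL_\chi$ on $\BA^1\times T$.
\item If $H$ is a smooth relative divisor in a smooth scheme over some base, and $j$ is the inclusion of its complement, put $\CJ_H=Rj_*\Zl$. This complex commutes with base change and lies in a triangle $\Zl\to\CJ_H\to(\Zl)_H(-1)[-1]$.
\item For a unipotent $u\in\GL_n$ in characteristic $\ell>n$, put $u^t=\exp(t\log u)$. A closed subgroup is \emph{saturated} if with every unipotent geometric point $u$ it contains all $u^t$. As in \cite{BGP}, the \emph{Nori envelope} of a subgroup is the smallest saturated closed subgroup containing it.
\end{itemize}

\section{Betti numbers in families}\label{Sec-Betti}

We introduce a class of complexes modulo $\lambda$ that is stable under the constructions used later, and show that their twisted Betti numbers depend on the parameter only through finitely many types. The last subsection recalls how to concentrate cohomology in one degree.

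\subsection{Geometric families and Kummer twists}

\begin{Def}
A \emph{family} on a scheme $Z$ is a collection $K=(K_\lambda)$ with $K_\lambda\in D^b_c(Z[1/\ell],\Fl)$, given for all $\lambda$ with $\ell$ large. The \emph{geometric} families form the smallest class that contains $(Ru_!\ol\CF_\lambda)_\lambda$ for every $u\colon Z'\to Z$ and every compatible system $\CF_\bullet$ on $Z'$, and that is closed under shifts, cones and direct summands, formed for each $\lambda$.
\end{Def}

By proper base change and the K\"unneth formula, geometric families are stable under pullback, tensor product and $Ru_!$. The family $\ol\CJ_H$ is geometric.

In the next two lemmas, $S$ is integral with function field $F$, $\sigma$ is the geometric point given by $k=\ol F$, and $K$ is a geometric family on $T\times S$. Let $j\colon T\to(\BP^1)^r$ be the inclusion and $[m]\colon T\to T$ the $m$-th power map.

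\begin{Lem}\label{Lem-Clean}
There are a dense open $S_0\subset S$ and an integer $N$ such that for $\ell>N$:
\begin{enumerate}
\item For every $m$ prime to $\ell$, the complex $R\pr_![m]^*K_\lambda$ is lisse on $S_0[1/\ell m]$.
\item If $\chi\in\BX(k)^r$ has order prime to $\ell$ and $\chi^v\neq1$ for $0<|v|\le N$, then $j_!(K_{\lambda,\sigma}\otimes\CL_\chi)\to Rj_*(K_{\lambda,\sigma}\otimes\CL_\chi)$ is an isomorphism.
\end{enumerate}
\end{Lem}

\begin{proof}
Both assertions pass to shifts, cones and summands. So let $K=Ru_!\ol\CF$ with $u=(h,\pi)\colon Z\to T\times S$. We may shrink $S$. We may also replace $F$ by a finite extension, which over a dense open subset changes $S$ by a finite \'etale cover and a universal homeomorphism.

We use induction on $\dim Z_F$. By excision, the assertions for $Z$ are then equivalent to those for any open subset with dense generic fiber. We may replace $Z$ by a finite flat cover, because for $\ell$ larger than its degree the trace map makes $\ol\CF_\lambda$ a summand of the direct image of its pullback. Fix $\lambda_0$ with $\ell_0$ invertible on $S$. By de Jong's theorem \cite[Thm.~4.1]{deJong} we may thus assume the following. The scheme $S$ is regular, and $\CF_{\lambda_0}$ is constant modulo $\ell_0^2$. We have $Z=\ol Z\smallsetminus D$, with $\ol Z$ smooth and projective over $S$ and $D$ a relative strict normal crossings divisor. The map $h$ extends to $\ol h\colon\ol Z\to(\BP^1)^r$.

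We claim that every $\CF_\lambda$ is tame along $D$ with unipotent local monodromy; compare \cite[Lem.~3.31]{BGP}. Take a smooth curve over a finite field mapping to $Z[1/\ell]$. The local monodromy of $\CF_{\lambda_0}$ on it is quasi-unipotent and trivial modulo $\ell_0^2$, hence unipotent. By Deligne's theorem that compatibility extends to the ramified places \cite[Thm.~9.8]{DeligneConst}, the same holds for $\CF_\lambda$. Tameness along $D$ is automatic if $F$ has characteristic zero. Otherwise it can be tested on curves \cite[Thm.~4.4]{KS}. By Abhyankar's lemma, unipotence can then be tested on curves in closed fibers that are transversal to $D$. This proves the claim.

The complex in (a) is $R\pi_!(\ol\CF_\lambda\otimes h^*[m]_*\Fl)$. The coefficient sheaf is lisse and tame along $D$, so this complex is lisse \cite[Th.~finitude, Appendice]{SGA45}.

For (b), work over $k$. For each component $D_c$ of $D$, let $v_c\in\BZ^r$ be the vector of orders of $h_1,\dots,h_r$ along $D_c$, and take $N\geq\max|v_c|$. The complement of $Z^+=\ol h{}^{-1}(T)$ is the union of the $D_c$ with $v_c\ne0$. Let $a\colon Z\to Z^+$ and $b\colon Z^+\to\ol Z$ be the inclusions, and put $\CM=\ol\CF_\lambda\otimes h^*\CL_\chi$. \'Etale locally, $\CM$ is an iterated extension of copies of the external product of the sheaves $\CL_{\chi^{v_c}}$ in local equations of the $D_c$. At a point outside $Z^+$, one factor has $v_c\neq0$, and so has non-trivial monodromy. By the K\"unneth formula, $Rb_*a_!\CM$ vanishes at this point. Thus $b_!a_!\CM=Rb_*a_!\CM$, and applying $R\ol h_*$ gives (b).
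\end{proof}

\begin{Lem}\label{Lem-Kummer}
There is an integer $N$ such that, for $\ell>N$ and $\chi$ of order prime to $\ell$, the dimension of $H^i_c(T_k,K_{\lambda,\sigma}\otimes\CL_\chi)$ depends only on $i$, $\lambda$ and the class of $\chi$ under $\sim_N$.
\end{Lem}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Let $N_0$ be given by Lemma~\ref{Lem-Clean}.

Suppose that $\chi^v\ne1$ for $0<|v|\le N_0$. Since $j$ is an affine open immersion, $j_!$ and $Rj_*$ are exact for the perverse $t$-structure \cite[4.1.3]{BBD}. Hence Lemma~\ref{Lem-Clean}(b) also holds for each $P^i={}^pH^i(K_{\lambda,\sigma})$. By Artin's vanishing theorem, $R\Gamma_c(T_k,P^i\otimes\CL_\chi)=R\Gamma(T_k,P^i\otimes\CL_\chi)$ is concentrated in degree $0$. The dimension in question is therefore the Euler characteristic of $P^i\otimes\CL_\chi$. This is independent of $\chi$: project to the $a$-th coordinate and apply the Grothendieck--Ogg--Shafarevich formula to remove $\chi_a$, one $a$ at a time.

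Otherwise there is a primitive $v$ with $|v|\le N_0$ such that $\zeta=\chi^v$ has order at most $N_0$. There are finitely many pairs $(v,\zeta)$, and for $N\ge N_0$ the same pair serves for the whole class of $\chi$. Change coordinates on $T$ so that $v$ is the last basis vector, and write $\chi=(\chi_0,\zeta)$. Shrink $S$ and adjoin the roots of unity needed to define $\CL_\zeta$. Then $R\pr_!(K\otimes\CL_\zeta)$ is a geometric family on $\BG_m^{r-1}\times S$, and we apply the induction hypothesis to it and $\chi_0$.
\end{proof}

\subsection{Types}

For a family $K$ on $\BA^1\times T\times S$, a parameter $\xi=(s,\chi)$ and $\ell\neq p$, put
\[\omega_\xi(K_\lambda)=R\Gamma_c\big((\BA^1\times T)_{\Fp},K_{\lambda,s}\otimes\CL_\xi\big).\]

\begin{Prop}\label{Prop-Types}
Let $S$ be any scheme and $K$ a geometric family on $\BA^1\times T\times S$. There are an integer $N$, a finite stratification $(S_\alpha)$ of $S$, and a partition of the set of parameters into finitely many \emph{types}, such that for $\ell>N$:
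\begin{enumerate}
\item If $\chi\sim_N\chi'$, then $(s,\chi)$ and $(s,\chi')$ have the same type.
\item Let $\xi$ and $\xi'$ have the same type, and let $\ell$ be prime to their characteristics and to the orders of their characters. Then $\dim H^i\omega_\xi(K_\lambda)=\dim H^i\omega_{\xi'}(K_\lambda)$ for all $i$.
\item For $p\ne\ell$ and $\chi\in\BX(\Fp)^r$, the complex $R\pr_!(K_\lambda\otimes(\CL_\psi\boxtimes\CL_\chi))$ is lisse on every $S_\alpha\otimes\Fp$.
\end{enumerate}
\end{Prop}

\begin{proof}
By noetherian induction it suffices to treat a dense open subset of an integral $S$. In (b) and (c) we may assume that $m=\ord(\chi)$ is prime to $\ell$. After adjoining $\mu_m$, the sheaf $\CL_\chi$ is a summand of $[m]_*\Fl$. So Lemma~\ref{Lem-Clean}(a) gives lisseness for all Kummer twists at once.

We first prove (c) and construct a geometric family $K'$ on $T\times S$ with
\begin{equation}\label{Eqn-Kprime}
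\dim H^i\omega_\xi(K_\lambda)=\dim H^i_c(T_{\Fp},K'_{\lambda,s}\otimes\CL_\chi).
\end{equation}
If $S$ has characteristic $p$, then $\CL_\psi$ is a compatible system. We take $K'=R\pr_!(K\otimes\CL_\psi)$, and (c) follows from Lemma~\ref{Lem-Clean}(a).

Now let $S$ have generic characteristic zero. Apply Lemma~\ref{Lem-Clean}(a) to the base $\BA^1_S$, and then to the components of the complement of the resulting open set. After shrinking, $S$ is smooth over $\BZ$ and there is a divisor $D\subset\BA^1_S$, finite \'etale over $S$, with the following property. For all $\chi$ and all $\ell>N$, the complex $M=R\pr_!(K_\lambda\otimes\CL_\chi)$ on the affine line over $S[1/\ell m,\mu_m]$ is lisse on $D$ and on its complement. Because the generic characteristic is zero, Abhyankar's lemma shows that $M$ is tame on every fiber, also at $\infty$ \cite[XIII, \S5]{SGA1}. The Swan conductors of $\mathcal H^i(M)\otimes\CL_\psi$ are therefore constant along the base. Constancy of the Swan conductors implies that the direct image is lisse \cite[Cor.~2.1.2]{Laumon}, which gives (c).

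Shrinking again, choose an integer $t_0$ whose section is disjoint from $D$, and put $K'=R\pr_!(K\otimes\ol\CJ_{t_0})$. Let $P$ be a perverse cohomology sheaf of $M_s$, and let $n_P$ be its generic rank. Both
\[R\Gamma_c(\BA^1,P\otimes\CL_\psi)\qquad\text{and}\qquad R\Gamma_c(\BA^1,P\otimes\ol\CJ_{t_0})\]
vanish in negative degrees, by Artin's theorem. The first vanishes in positive degrees because $P\otimes\CL_\psi$ is totally wild at $\infty$. The second does so because it is the ordinary cohomology of a perverse sheaf on the affine curve $\BP^1\smallsetminus\{t_0\}$. Both have Euler characteristic equal to that of $P$ plus $n_P$. This proves \eqref{Eqn-Kprime}.

In either case, shrink $S$ so that Lemma~\ref{Lem-Clean}(a) holds for $K'$ on all of $S$. For each $s$ choose a specialization from $\sigma$ to $s$. It identifies the roots of unity of order prime to $p$, and so gives an injection $\iota_s\colon\BX(\Fp)\to\BX(k)$. By lisseness, the right side of \eqref{Eqn-Kprime} equals $\dim H^i_c(T_k,K'_{\lambda,\sigma}\otimes\CL_{\iota_s\chi})$. Define the type of $(s,\chi)$ to be the class of $\iota_s\chi$ under $\sim_N$, with $N$ large enough for Lemma~\ref{Lem-Kummer}. Then (a) and (b) hold.
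\end{proof}

\subsection{Cells}

Call $Y\to X$ a \emph{cell} if $Y$ is affine and its reduced geometric fibers are smooth and equidimensional, or empty. Any $Y\to X$ has a finite stratification by cells. This follows by noetherian induction, since over the perfect closure of a function field a reduced scheme is generically smooth.

\begin{Lem}[{Beilinson \cite[Lem.~3.3]{Beilinson}}]\label{Lem-Basic}
Let $Z\subset\BA^M$ be closed over an algebraically closed field, with $Z_{\mathrm{red}}$ smooth of pure dimension $e$. Let $\CM$ be a lisse sheaf of free $\Zl$-modules on $Z$. For a general hyperplane $H$ one has $\dim(Z\cap H)<e$, and the middle term of the triangle
\begin{equation}\label{Eqn-Triangle}
R\Gamma_c(Z,\CM)\to R\Gamma_c(Z,\CM\otimes\CJ_H)\to R\Gamma_c(Z\cap H,\CM)(-1)[-1]
\end{equation}
is a free module placed in degree $e$.
\end{Lem}

\begin{proof}
It suffices to work modulo $\lambda$. For $H$ transversal to $Z_{\mathrm{red}}$, the complex $\ol\CM\otimes\ol\CJ_H[e]$ is perverse on the affine scheme $Z$, which gives vanishing below degree $e$. For general $H$, direct image from the complement of $H$ commutes with extension by zero to $\BP^M$, by generic base change. The middle term, shifted by $e$, is then the ordinary cohomology of a perverse sheaf on the affine scheme $\BP^M\smallsetminus H$. This gives vanishing above degree $e$.
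\end{proof}

For a cell we always choose a closed embedding $Y\subset\BA^M_X$. Multiplying the base by the space of hyperplanes, we may treat $H$ as part of the parameter.

\begin{Lem}\label{Lem-Bound}
For a given datum, $\sum_i\dim H^i_c(Y_x,\CF_\lambda\otimes g^*\CL_\psi\otimes h^*\CL_\chi)\otimes\Ql$ is bounded independently of $p$, $x\in X(\Fp)$, $\chi$ and $\lambda\nmid p$. In particular $\dim V_{\xi,\lambda}$ is bounded.
\end{Lem}

\begin{proof}
The Euler characteristic is determined by the $L$-function, so it is independent of $\lambda$, and it can be computed modulo $\lambda$. Apply Proposition~\ref{Prop-Types} to $R(g,h,f)_!\ol\CF$ over the base $X$. Two parameters of the same type can be compared at any place with $\ell$ large. So the Euler characteristic takes finitely many values.

We now bound the sum on fibers of dimension at most $e$, for all data, by induction on $e$. We may assume that $Y$ is a cell. For general $H$, the rank of the middle term of \eqref{Eqn-Triangle} is, up to sign, a difference of two Euler characteristics, hence bounded. The third term is bounded by induction.
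\end{proof}

\section{Residual irreducibility}\label{Sec-Irr}

The goal of this section is the following theorem. We give three auxiliary results, reduce to a lisse sheaf on an open subset of the affine line, and then carry out the comparison of parameters.

\begin{Thm}\label{Thm-Irr}
For every datum there is an integer $B$ such that, for all $\xi=(s,\chi)$, $\eta$ and $\lambda$ with $\ell$ being $B$-good for $\chi$, every irreducible constituent of $V_{\xi,\lambda}$ has irreducible reduction.
\end{Thm}

\subsection{Three lemmas}

The first lemma is the known case of one system.

\begin{Lem}[Lafforgue, Drinfeld]\label{Lem-Single}
Let $U$ be a smooth geometrically connected curve over a finite field. Let $V_\lambda$ be lisse $\Ql$-sheaves on $U$, indexed by some set of places prime to the characteristic, whose Frobenius traces over all finite extensions are algebraic and independent of $\lambda$. Then the geometric length of $V_\lambda$ is independent of $\lambda$. For $\ell$ large it equals the geometric length of the reduction.
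\end{Lem}

\begin{proof}
Extend the ground field so that the constituents of one $V_{\lambda_1}$ are geometrically irreducible. Each is a constant twist of a sheaf with determinant of finite order. By \cite[Thm.~VII.6]{Lafforgue} and \cite[Thm.~4.1]{Chin}, the latter belongs to a compatible system whose members are absolutely irreducible over every constant field extension. The twisting constants are algebraic, so by the \v Cebotarev theorem all $V_\lambda^{\mathrm{ss}}$ decompose in the same way.

An absolutely irreducible compatible system has absolutely irreducible reduction at almost all places; see \cite[Prop.~E.10.1]{Drinfeld} and \cite[Thm.~6.11]{BGP}. Apply this over the constant extension of degree $n!$, where $n$ is the rank. By Clifford theory, a reduction that is irreducible over this extension is geometrically irreducible.
\end{proof}

The second lemma turns the existence of a flag into linear algebra. Fix $0<n_1<\dots<n_m<n$ and $M\geq1$, and put $\tau=M\sum n_a$. Let $V$ have dimension $n$. To a flag $(F_a)$ in $V^\vee$ with $\dim F_a=n_a$ attach the line
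\[\bigotimes\nolimits_a(\det F_a)^{\otimes M}\subset(V^\vee)^{\otimes\tau}.\]
This defines a $\GL_n$-equivariant closed embedding of the flag scheme over $\BZ$.

\begin{Lem}\label{Lem-Flag}
There are $d\geq1$ and $c\in\BZ[\FS_{\tau d}]$ such that the following holds over every algebraically closed field of sufficiently large characteristic. A subspace $I\subset(V^\vee)^{\otimes\tau}$ contains the line of a flag if and only if the composite
\[V^{\otimes\tau d}\xrightarrow{\ c\ }V^{\otimes\tau d}\longrightarrow(I^\vee)^{\otimes d}\]
is not surjective.
\end{Lem}

\begin{proof}
Take $V=\BZ^n$, and let $\mathfrak a\subset\Sym(V^{\otimes\tau})$ be the homogeneous ideal of the flag scheme. By the Nullstellensatz, $I$ contains no such line if and only if $\mathfrak a_d$ spans $\Sym^d(I^\vee)$ for some $d$. These conditions define an increasing sequence of open subsets in a finite union of Grassmannians over $\BZ$. So one $d$ serves for all $I$.

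Let $\mathfrak b\subset V^{\otimes\tau d}$ be the preimage of $\mathfrak a_d$. It contains the kernel of symmetrization. Hence $\mathfrak a_d$ spans $\Sym^d(I^\vee)$ if and only if $\mathfrak b$ spans $(I^\vee)^{\otimes d}$. The space $\mathfrak b\otimes\BQ$ is stable under $\GL_n$. By Schur--Weyl duality it is the image of some $c\in\BZ[\FS_{\tau d}]$. After inverting finitely many primes we have $\mathfrak b=cV^{\otimes\tau d}$.
\end{proof}

The third lemma is the only place where the condition on the $\chi^v$ enters.

\begin{Lem}\label{Lem-Lift}
For all $r,b,N$ there is an integer $B$ with the following property. If $\ell$ is $B$-good for $\chi\in\BX(\Fp)^r$, and $\nu\in\BX(\Fp)^b$ has order prime to $\ell$, then there is $\nu'\in\BX(\Fp)^b$ with $(\chi,\nu')\sim_N(\chi^{(\ell)},\nu)$.
\end{Lem}

\begin{proof}
View tuples of characters as homomorphisms on lattices. Write $\chi=\chi^{(\ell)}\epsilon$ and $\beta=(\chi^{(\ell)},\nu)$. Let $A\subset\BZ^{r+b}$ be generated by the $v$ with $|v|\le N$ for which $\beta^v$ has order at most $N$. Only finitely many $A$ can occur. So we can choose $B>N$ such that each $A\cap\BZ^r$ has generators $v$ with $|N!\,v|\le B$.

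For these generators, $\chi^{N!v}=\epsilon^{N!v}$ has $\ell$-power order. It is trivial because $\ell$ is $B$-good, and then $\epsilon^v=1$ because $\ell>N$. By divisibility, $\epsilon$ extends to a homomorphism $\tilde\epsilon$ from $\BZ^{r+b}/A$ to the $\ell$-primary part of $\BX(\Fp)$. Define $\nu'$ by $(\chi,\nu')=\beta\tilde\epsilon$. Suppose that $|v|\le N$ and that $\beta^v$ or $(\beta\tilde\epsilon)^v$ has order at most $N$. Since the first is the prime-to-$\ell$ part of the second, we get $v\in A$, and the two are equal.
\end{proof}

\subsection{Reduction to the affine line}

\begin{Lem}\label{Lem-Line}
It suffices to prove Theorem~\ref{Thm-Irr} for data with $X=\BA^1_S$.
\end{Lem}

\begin{proof}
Covering $X$ by finitely many open sets, we may assume that $X$ is affine with an \'etale map $\pi\colon X\to\BA^m_S$. The case $m=0$ is trivial. Let $W$ be an irreducible constituent of $V_{\xi,\lambda}$. Let $U\subset X_s$ be a connected open neighborhood of $\eta$ on which the higher direct images defining $V_{\xi,\lambda}$ are lisse.

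Suppose that $m\ge2$. The image of $\pi_1(U)$ on $W$ is a compact $\ell$-adic group, so its Frattini quotient is finite. Apply Bertini's theorem \cite[Thm.~6.3]{Jouanolou} to the corresponding cover of $U$. It shows that the preimage in $U$ of a general line in $\BA^m$ is connected and that its fundamental group has the same image on $W$. All parametrized lines occur in one datum over $S\times\BA^{2m}$. So we may assume that $m=1$.

Embed $X$ in $\BA^M$, and let $u$ be the universal affine linear function. Form a new datum over $S\times\BA^{M+1}$ by removing the locus $u=0$ from $Y$, replacing $h$ by $(h,u)$, and replacing $f$ by $\pi\circ f$. Its base variety is the affine line. Let $B$ be a constant for this datum, and let $\ell$ be $B$-good for $\chi$. Choose a character $\nu$ of prime order greater than $B$ and prime to $p\ell\ord(\chi)$. Then $\ell$ is $B$-good for $(\chi,\nu)$.

Choose $P\in U$ such that $U\to\BA^1$ is finite over a neighborhood of $\pi(P)$. Specialize $u$ so that it has a simple zero at $P$ and no other zero in that fiber of $U$. The induced representation $W'=\pi_*(W\otimes u^*\CL_\nu)$ is the sum of one copy $W_Q$ of $W$ for each point $Q$ of the fiber. The inertia group at $\pi(P)$ acts on $W_P$ by a non-trivial character, and trivially on the other summands. A non-zero subrepresentation of $W'$ projects onto $W_P$, because $W$ is irreducible. Being stable under inertia, it contains $W_P$, and hence equals $W'$. Thus $W'$ is an irreducible constituent for the new datum, and its reduction is irreducible. Induction is exact, so the reduction of $W$ is irreducible too.
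\end{proof}

From now on $X=\BA^1_S$, with coordinate $t$. We prove Theorem~\ref{Thm-Irr} for the parameters with $\dim Y_{\ol\eta}\le e$, for all such data, by induction on $e$. By excision we may assume that $Y$ is a cell, and we need only treat parameters with $\dim Y_{\ol\eta}=e$. Make the hyperplane $H$ part of the parameter, and put
\[\CK_\lambda=\CF_\lambda\otimes\CJ_H[e],\qquad\CV(\xi,\lambda)=Rf_!\big(\CK_\lambda\otimes(g,h)^*\CL_\xi\big)\quad\text{on }\BA^1_s .\]
Call $(\xi,\lambda)$ \emph{cellular} if the generic stalk of $\ol\CV(\xi,\lambda)$ is concentrated in degree $0$. The generic stalk of $\CV(\xi,\lambda)$ is then a lattice $V(\xi,\lambda)$ in a Galois representation.

Hyperplanes with coefficients in $\Fp$ are Zariski dense among those over $\ol\eta$. By Lemma~\ref{Lem-Basic}, any original pair $(\xi,\lambda)$ thus becomes cellular for a suitable choice of $H$, with $\dim(Y_{\ol\eta}\cap H)<e$. By \eqref{Eqn-Triangle}, each constituent of $V_{\xi,\lambda}$ is a constituent of $V(\xi,\lambda)\otimes\Ql$ or of the cohomology of $Y_{\ol\eta}\cap H$. The latter is covered by the induction hypothesis. So Theorem~\ref{Thm-Irr} follows from the next proposition.

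\subsection{Comparison of parameters}

\begin{Prop}\label{Prop-Core}
There is an integer $B$ such that, whenever $(\xi,\lambda)$ is cellular and $\ell$ is $B$-good for $\chi$, the representations $V(\xi,\lambda)\otimes\Ql$ and $\ol V(\xi,\lambda)$ have the same length.
\end{Prop}

\begin{proof}
Suppose not. Then there are cellular pairs $(\xi_i,\lambda_i)$, with $\xi_i=(s_i,\chi_i)$ in characteristic $p_i$ and $\ell_i$ being $i$-good for $\chi_i$, such that the lattice $V_i=V(\xi_i,\lambda_i)$ has a reduction of greater length than $V_i\otimes\ol\BQ_{\lambda_i}$. We pass freely to subsequences.

\emph{Step 1: bounded ramification.} Apply Proposition~\ref{Prop-Types} to the family $P=R(g,h,f)_!\ol\CK$ over the base $X$. Every line $\BA^1_s$ lies in one stratum after a bounded number $b$ of points is removed. For each $i$, choose distinct points $z_1,\dots,z_b$ that include these, and a further point $x$. Adjoin $z_1,\dots,z_b,x$ to $S$ as new coordinates, required to be distinct. We obtain $U=\BA^1_S\smallsetminus\{z_1,\dots,z_b\}$ with a section $x$. By Proposition~\ref{Prop-Types}(c), the complex $\CV(\xi_i,\lambda)$ is lisse on $U_{s_i}$ for every $i$ and every $\lambda\nmid p_i$ with $\ell$ above a fixed bound.

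Apply Lemma~\ref{Lem-Bound} to $Y$ and $Y\cap H$ over $X$, and to their restrictions to $U$ viewed over $S$. It bounds the rank and the Euler characteristic of $V_i$ on $U_{s_i}$. Hence the total Swan conductor of $V_i$, which equals that of $\ol V_i$, is at most some $w\geq1$. We may assume that all $V_i$ have the same rank $n$ and the same length $m$ over $\ol\BQ_{\lambda_i}$. We may also assume that each $\ol V{}_i^\vee$ has an invariant flag $(F_a)$ with fixed dimensions $0<n_1<\dots<n_m<n$.

\emph{Step 2: the character of the flag.} The character $\bigotimes_a\det F_a$ of $\pi_1(U_{s_i})$ has Swan conductor at most $w$ at every point. Write $p=p_i$, and let its $p$-part have order $p^c$. If $c\geq1$, the $p^{c-1}$-th power of this part is ramified somewhere, since $\BP^1$ is simply connected. Artin--Schreier--Witt theory then gives $p^{c-1}\le w$. So for $p\le w$ the $p$-part is killed by $M=(w^2)!$. For $p>w$ it is an Artin--Schreier character of a function with poles of order at most $w$. The prime-to-$p$ part is a Kummer character. In all cases, the character $\theta_i$ of the line $\bigotimes_a(\det F_a)^{\otimes M}$ has the form
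\begin{equation}\label{Eqn-Theta}
\theta=R^*\CL_\psi\otimes\bigotimes_{j=1}^b(t-z_j)^*\CL_{\nu_j},\qquad R=\sum_{a=1}^w\Big(c_{0a}t^a+\sum_{j=1}^bc_{ja}(t-z_j)^{-a}\Big),
\end{equation}
where the tuple $\nu=\nu^{i}$ has order prime to $\ell_i$. Adjoin the coefficients $c_{ja}$ to $S$ as well.

\emph{Step 3: a complex that detects the flag.} Let $\tau,d,c$ be as in Lemma~\ref{Lem-Flag}. Let $Y_1$ be the $\tau$-fold fiber power of $Y|_U$ over $U$, with the external power $\CK_1$ of $\ol\CK$. Map it to the group $A=\BA^1\times T\times\BG_m^b$ by
\[\phi(y_1,\dots,y_\tau)=\Big(\sum g(y_a)+R(t),\ \prod h(y_a),\ (t-z_j)_j\Big).\]
Let $Y_0\subset Y_1$ be the fiber over $x$. Pulling back the Gysin morphism $x_*\Fl\to\Fl(1)[2]$ from $U$ and tensoring with $\CK_1$ gives a morphism $\CK_1|_{Y_0}\to\CK_1(1)[2]$.

Take the $d$-th external power of this morphism over $S$. Push it forward with compact supports to $A\times S$, along the sum of the $d$ copies of $\phi$. The result is a morphism $\gamma\colon Q_0\to Q_1$ of geometric families. The scheme underlying $Q_0$ is the $\tau d$-fold power of $Y_x$, and its map to $A$ is symmetric. So $\FS_{\tau d}$ acts on $Q_0$. Let $C$ be the cone of $\gamma\circ c$. It is a geometric family on $A\times S$.

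Consider a parameter $\xi'=(s,(\chi,\nu))$ for $C$, and let $\theta$ be given by \eqref{Eqn-Theta}. Suppose that $\ell$ is large and that $\ol\CV((s,\chi),\lambda)$ restricts on $U_s$ to a lisse sheaf $\ol V$ of rank $n$ in degree $0$. By the K\"unneth and projection formulas, $\omega_{\xi'}(\gamma)$ is the $d$-th tensor power of the Gysin map
\[(\ol V{}^{\otimes\tau}\otimes\theta)_x\longrightarrow R\Gamma_c(U_s,\ol V{}^{\otimes\tau}\otimes\theta)(1)[2].\]
The source lies in degree $0$, so $\FS_{\tau d}$ acts on its $d$-th power by permuting the factors $\ol V_x$. The target lies in degrees at most $0$. In degree $0$ the map is the projection to the coinvariants of $\pi_1(U_s)$. These form the dual of the subspace $I\subset(\ol V{}^\vee)^{\otimes\tau}$ on which $\pi_1(U_s)$ acts by $\theta$. Hence $H^0\omega_{\xi'}(C_\lambda)$ is the cokernel of the map in Lemma~\ref{Lem-Flag}, and we obtain
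\begin{equation}\label{Eqn-Test}
H^0\omega_{\xi'}(C_\lambda)\neq0\iff\ol V{}^\vee\text{ has an invariant flag of dimensions $(n_a)$ whose line has character }\theta .
\end{equation}
In particular, the left side holds for the parameter $(s_i,(\chi_i^{(\ell_i)},\nu^i))$ at $\lambda_i$, once $i$ is large.

\emph{Step 4: transport to one parameter.} Let $N$ serve in Proposition~\ref{Prop-Types} for both $P$ and $C$. For large $i$, Lemma~\ref{Lem-Lift} gives $\nu'^{\,i}$ with
\[(\chi_i,\nu'^{\,i})\sim_N(\chi_i^{(\ell_i)},\nu^i),\qquad\text{and hence}\qquad\chi_i\sim_N\chi_i^{(\ell_i)}.\]
Pass to a subsequence on which the type of $(s_i,(\chi_i,\nu'^{\,i}))$ for $C$ and the type of $(x(s_i),\chi_i)$ for $P$ are both constant. Renumber it so that it starts with $i=1$.

For large $i$, the prime $\ell_i$ does not divide $p_1$ or the orders of $\chi_1$ and $\nu'^{\,1}$. Apply Proposition~\ref{Prop-Types}(a) and (b) at the place $\lambda_i$. For $P$, they show that the stalk of $\ol\CV(\xi_1,\lambda_i)$ at $x$ is concentrated in degree $0$ and has dimension $n$. By Step~1, the complex $\CV(\xi_1,\lambda_i)$ therefore restricts on $U_{s_1}$ to a lisse sheaf $V_{1,i}$ of free modules of rank $n$. For $C$, they show that the left side of \eqref{Eqn-Test} holds for $(s_1,(\chi_1,\nu'^{\,1}))$ at $\lambda_i$. So $\ol V_{1,i}$ has length at least $m+1$ for all large $i$.

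The sheaves $V_1$ and $V_{1,i}$ descend to one finite field over which $s_1$ and $\chi_1$ are defined. By the trace formula their Frobenius traces are the same algebraic numbers. Lemma~\ref{Lem-Single} now shows that $\ol V_{1,i}$ has length $m$ for large $i$. This is a contradiction.
\end{proof}

\section{Saturation and the main theorem}\label{Sec-Sat}

We show that residual irreducibility in tensor powers of bounded degree forces the integral structure described in Theorem~\ref{Thm-Main}. The constants depend only on the dimension. The group of components is allowed to have any order, which is necessary for Kummer twists.

We use two results on finite groups. By Larsen and Pink \cite[Thm.~0.2]{LP}, there is a constant $J=J(n)\geq2$ with the following property. Every finite subgroup $\Delta$ of $\GL_{n'}$, with $n'\le n^2$, in characteristic $\ell$ has normal subgroups $\Delta_3\subset\Delta_2\subset\Delta_1$ such that $[\Delta:\Delta_1]\le J$, the quotient $\Delta_1/\Delta_2$ is a product of simple groups of Lie type in characteristic $\ell$, the quotient $\Delta_2/\Delta_3$ is abelian, and $\Delta_3$ is an $\ell$-group. We take $J$ large enough for Jordan's theorem in characteristic zero as well. Secondly, the group of components of a linear algebraic group over an algebraically closed field is the image of a finite subgroup \cite[Lem.~5.11]{BS}.

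\begin{Prop}\label{Prop-Group}
For every $n$ there is $\ell(n)$ with the following property. Let $\ell>\ell(n)$, let $W$ be a vector space of dimension at most $n$ over a finite extension $L$ of $\BQ_\ell$, and let $\Gamma\subset\GL(W)$ be compact with Zariski closure $G$. Suppose that $G^o$ is semisimple, and that for $a\le nJ$ every irreducible constituent of $W^{\otimes a}\otimes\ol L$ has irreducible reduction. Then assertions (a)--(d) of Theorem~\ref{Thm-Main} hold for every $\Gamma^o$-stable lattice $\Lambda$.
\end{Prop}

\begin{proof}
Assertions (a)--(c) can be checked after enlarging $L$, so let $G^o$ be split. The group $\Gamma$ acts on the Bruhat--Tits building of $G^o$ with bounded orbits, and so fixes the barycenter of a facet. This point becomes hyperspecial after a further finite extension, as in \cite[Lem.~2.4]{Larsen}. We obtain a split semisimple model $\CG_0$ of $G^o$ over $\CO$, on which $\Gamma$ acts by automorphisms, with $\Gamma^o\subset\CG_0(\CO)$.

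Let $\Lambda_1,\Lambda_2,\dots$ be Weyl lattices in the distinct irreducible $G^o$-constituents of $W$. Let $\Lambda_0\subset W$ be their direct sum with the appropriate multiplicities. Since $\ell>2$, the map $\CG_0\to\GL(\Lambda_0)$ is a closed immersion \cite[Cor.~1.3]{PY}. Write $\ol G$ for the special fiber, $\ol\Fg$ for its Lie algebra, and $\ol\Gamma{}^o$ for the image of $\Gamma^o$ in $\ol G(k)$.

Only finitely many root data and highest weights occur in dimension at most $n$. So for $\ell$ large in terms of $n$ the following standard facts hold; see \cite[Part~II]{Serre} and \cite[\S5]{BGP}.
\begin{itemize}
\item The $\ol\Lambda_a$, $a\geq1$, are absolutely simple and pairwise non-isomorphic $\ol G$-modules, and $\ol G$ is saturated in $\GL(\ol\Lambda_0)$.
\item The algebra $\Lie\CG_0$ is the direct sum of its intersections with the simple factors of $\Fg=\Lie G$, and $\ol\Fg$ has trivial center.
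\item For unipotent $u\in\ol G$ one has $\log u\in\ol\Fg$ and $\ad(\log u)=\log\Ad(u)$.
\end{itemize}
Let $\Fh\subset\ol\Fg$ be the span of the $\log u$ for unipotent $u\in\ol\Gamma{}^o$. The last two facts show that $\Fh$ is stable under $\Gamma$. We claim that $\Fh=\ol\Fg$.

Write $\Fg=\bigoplus\Fg_j$, where $\Fg_j$ is the sum of one $\Gamma$-orbit of simple factors. Each $\Fg_j$ is an absolutely irreducible representation of $\Gamma$. Since $\Fg\subset W\otimes W^\vee$, the power $\Fg^{\otimes a}$ is, up to a character, a summand of $W^{\otimes a\dim W}$. So the hypothesis applies to the constituents of $\Fg^{\otimes a}$ for $a\le J$. In particular the $\ol\Fg_j$ are absolutely irreducible.

They are also pairwise non-isomorphic. Otherwise, as they are self-dual, some $\Fg_i\otimes\Fg_j$ with $i\ne j$ would have an irreducible constituent whose reduction has a trivial composition factor. This constituent would be one-dimensional, hence fixed by $G^o$, which is impossible. So $\Fh$ is a sum of some of the $\ol\Fg_j$, and it remains to show that it projects non-trivially to each of them.

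Let $\Delta^o\subset\Delta$ be the images of $\Gamma^o\subset\Gamma$ in $\GL(\ol\Fg_j)$. The representation $\Fg_j^{\otimes J}$ has an irreducible constituent of dimension greater than $J$, namely one in which $J$ times a highest root occurs as a weight. Its reduction is an absolutely irreducible representation of $\Delta$, on which $\Delta_3$ acts trivially. If $\Delta_1=\Delta_2$, its dimension would be at most $J$. Hence $\Delta$ has a composition factor of Lie type in characteristic $\ell$.

On the other hand, $\Delta/\Delta^o$ is a quotient of $G/G^o$, and so of a finite subgroup of $\GL(W\otimes\ol L)$. By Jordan's theorem its non-abelian composition factors have order at most $J$. For $\ell>J$ it follows that $\ell$ divides the order of $\Delta^o$. So some unipotent $u\in\ol\Gamma{}^o$ acts non-trivially on $\ol\Fg_j$, and $\log u$ has a non-zero component in $\ol\Fg_j$. This proves the claim.

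The subgroup of $\ol G$ generated by the one-parameter groups $t\mapsto u^t$, for unipotent $u\in\ol\Gamma{}^o$, has Lie algebra containing $\Fh$. It is therefore $\ol G$. This gives (b) and (c) for $\Lambda_0$.

Each $u^t$ is a polynomial in $u$. So the $\ol\Lambda_a$ remain absolutely simple and pairwise non-isomorphic under $\Gamma^o$. By Burnside's theorem and Nakayama's lemma, the $\CO$-span of $\Gamma^o$ is $\prod_{a\geq1}\End(\Lambda_a)$. Any $\Gamma^o$-stable lattice $\Lambda$ is a module over this ring. It is thus carried to $\Lambda_0$ by an automorphism of $W$ that commutes with $\Gamma^o$, and hence with $G^o$. This proves (a)--(c).

For (d), return to $L=\BQ_\ell$. We have shown that $\CG_{\BF_\ell}$ is generated by the groups $u^t$. By Nori's theorem \cite[Thm.~B]{Nori}, the group $\ol\Gamma{}^o$ then contains all unipotent elements of $\CG(\BF_\ell)$. The group $\widetilde\CG(\BF_\ell)$ is generated by unipotent elements, and $\widetilde\CG\to\CG$ is finite \'etale for large $\ell$. So the preimage of $\Gamma^o$ in $\widetilde\CG(\BZ_\ell)$ surjects onto $\widetilde\CG(\BF_\ell)$. For $\ell\geq5$, a closed subgroup with this property is the whole group \cite[Thm.~1.3]{Vasiu}.
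\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm-Main}]
By Lemma~\ref{Lem-Bound}, all $V_{\xi,\lambda}$ have dimension at most some $n$. Each is the restriction to the geometric fundamental group of a semisimple lisse sheaf on a smooth variety over a finite field. So $G^o$ is semisimple \cite[Cor.~1.3.9]{WeilII}.

For $a\le nJ$, consider the datum given by the $a$-fold fiber power of $Y$ over $X$, the external power of $\CF_\bullet$, the sum of the copies of $g$, and the product of the copies of $h$. By the K\"unneth formula, its representation at the same parameter $\xi$ is $V_{\xi,\lambda}^{\otimes a}$. Let $B$ exceed $\ell(n)$ and the constants of Theorem~\ref{Thm-Irr} for these finitely many data. Then Proposition~\ref{Prop-Group} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor-Sums}]
For each of the finitely many tuples $(c,r,m,m')$, let $S$ be the affine space over $\BZ$ of coefficients of the polynomials. Apply Theorem~\ref{Thm-Main} to the universal family over $X=\BA^m_S$. This gives the main assertion and (a). In (b), the prime $\ell$ exceeds $B(d)$ and is prime to $p\ord(\chi)$. The characters $\psi$ and $\chi$ take values in $\BQ_\ell$, so $V_{\xi,\lambda}$ is defined over $\BQ_\ell$.
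\end{proof}

\section{Limits of uniformity}\label{Sec-Limits}

The first example shows that the condition on the $\chi^v$ is needed. The second shows that the datum cannot be replaced by bounds on rank and ramification, even if all local monodromy is unipotent.

\begin{Ex}
Let $X=\BA^1\smallsetminus\{0,1\}$ with coordinate $t$, let $h=y(y-1)(t-y)$, and let $Y\subset X\times\BA^1$ be the locus $h\neq0$. Take $g=0$, constant $\CF_\bullet$, and $\chi$ of prime order $\ell\geq7$. Then $V_{\xi,\lambda}$ is a middle convolution. It is tame and irreducible of rank two, and its local monodromy at $0$ and at $1$ is a pseudo-reflection of order $\ell$ \cite[Chs.~2 and 3]{KatzRLS}.

The conjugates of these pseudo-reflections generate the monodromy group topologically. Since they have odd order, the group is not monomial. Since their projective order is at least $7$, it is not finite and primitive either. So $G^o=\SL_2$. But modulo $\lambda\mid\ell$ the character $\chi$ is trivial, and the reduction is $H^1_c(\BA^1\smallsetminus\{0,1,t\},\Fl)$, with trivial Galois action. The conclusions of Theorem~\ref{Thm-Main} therefore fail at $\lambda$, however large $\ell$ is.
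\end{Ex}

\begin{Ex}
Let $\mathfrak p\subset\BF_q[t]$ be a prime of degree $3$. The Eisenstein ideal in the Hecke algebra of the Drinfeld modular curve $X_0(\mathfrak p)$ has index $q^2+q+1$ \cite{Pal}. So for each prime $\ell$ dividing this number there is a cuspidal eigenform whose compatible system has reducible reduction at a place above $\ell$. This system has rank two and is lisse on $\BP^1$ outside four geometric points, where its local monodromy is unipotent and non-trivial. Its geometric monodromy group is thus $\SL_2$. As $q$ varies, the primes $\ell$ are unbounded.
\end{Ex}

In the second example we have no bound on the coefficient fields. This leaves the following question, which our method does not reach, because it compares systems only within a common datum.

\begin{Ques}
Are the exceptional primes of a compatible system on a curve over a finite field bounded in terms of the rank, the genus, the number of singular points, the Swan conductors and the degree of the coefficient field?
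\end{Ques}

\begin{thebibliography}{99}\small
\bibitem{Beilinson} A.~Beilinson, \emph{On the derived category of perverse sheaves}, Lecture Notes in Math.\ 1289 (1987), 27--41.
\bibitem{BBD} A.~Beilinson, J.~Bernstein, P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).
\bibitem{BGP} G.~B\"ockle, W.~Gajda, S.~Petersen, \emph{On the semisimplicity of reductions and adelic openness for $E$-rational compatible systems over global function fields}, Trans.\ Amer.\ Math.\ Soc.\ 372 (2019).
\bibitem{BS} A.~Borel, J.-P.~Serre, \emph{Th\'eor\`emes de finitude en cohomologie galoisienne}, Comment.\ Math.\ Helv.\ 39 (1964).
\bibitem{Cadoret} A.~Cadoret, \emph{The fundamental theorem of Weil II for curves with ultraproduct coefficients}, Oberwolfach report.
\bibitem{CHT} A.~Cadoret, C.~Y.~Hui, A.~Tamagawa, \emph{Geometric monodromy -- semisimplicity and maximality}, Ann.\ of Math.\ 186 (2017).
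\bibitem{Chin} C.~Chin, \emph{Independence of $\ell$ of monodromy groups}, J.\ Amer.\ Math.\ Soc.\ 17 (2004).
\bibitem{deJong} A.~J.~de Jong, \emph{Smoothness, semi-stability and alterations}, Publ.\ Math.\ IH\'ES 83 (1996).
\bibitem{DeligneConst} P.~Deligne, \emph{Les constantes des \'equations fonctionnelles des fonctions $L$}, Lecture Notes in Math.\ 349 (1973).
\bibitem{SGA45} P.~Deligne, \emph{Cohomologie \'etale (SGA $4\frac12$)}, Lecture Notes in Math.\ 569 (1977).
\bibitem{WeilII} P.~Deligne, \emph{La conjecture de Weil II}, Publ.\ Math.\ IH\'ES 52 (1980).
\bibitem{Drinfeld} V.~Drinfeld, \emph{On the pro-semisimple completion of the fundamental group of a smooth variety over a finite field}, Adv.\ Math.\ 327 (2018).
\bibitem{EK} H.~Esnault, M.~Kerz, \emph{\'Etale cohomology of rank one $\ell$-adic local systems in positive characteristic}, arXiv:1908.08291.
\bibitem{GL} O.~Gabber, F.~Loeser, \emph{Faisceaux pervers $\ell$-adiques sur un tore}, Duke Math.\ J.\ 83 (1996).
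\bibitem{SGA1} A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental (SGA 1)}, Lecture Notes in Math.\ 224 (1971).
\bibitem{Hall} C.~Hall, \emph{Big symplectic or orthogonal monodromy modulo $\ell$}, Duke Math.\ J.\ 141 (2008).
\bibitem{Hui} C.~Y.~Hui, \emph{On the rationality of algebraic monodromy groups of compatible systems}, arXiv:1805.08383.
\bibitem{Jouanolou} J.-P.~Jouanolou, \emph{Th\'eor\`emes de Bertini et applications}, Progr.\ Math.\ 42 (1983).
\bibitem{KatzGKM} N.~Katz, \emph{Gauss sums, Kloosterman sums, and monodromy groups}, Ann.\ of Math.\ Stud.\ 116 (1988).
\bibitem{KatzESDE} N.~Katz, \emph{Exponential sums and differential equations}, Ann.\ of Math.\ Stud.\ 124 (1990).
\bibitem{KatzRLS} N.~Katz, \emph{Rigid local systems}, Ann.\ of Math.\ Stud.\ 139 (1996).
\bibitem{KL} N.~Katz, G.~Laumon, \emph{Transformation de Fourier et majoration de sommes exponentielles}, Publ.\ Math.\ IH\'ES 62 (1985).
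\bibitem{KS} M.~Kerz, A.~Schmidt, \emph{On different notions of tameness in arithmetic geometry}, Math.\ Ann.\ 346 (2010).
\bibitem{Lafforgue} L.~Lafforgue, \emph{Chtoucas de Drinfeld et correspondance de Langlands}, Invent.\ Math.\ 147 (2002).
\bibitem{Larsen} M.~Larsen, \emph{Maximality of Galois actions for compatible systems}, Duke Math.\ J.\ 80 (1995).
\bibitem{LP} M.~Larsen, R.~Pink, \emph{Finite subgroups of algebraic groups}, J.\ Amer.\ Math.\ Soc.\ 24 (2011).
\bibitem{Laumon} G.~Laumon, \emph{Semi-continuit\'e du conducteur de Swan (d'apr\`es P.~Deligne)}, Ast\'erisque 82--83 (1981).
\bibitem{Nori} M.~Nori, \emph{On subgroups of $\GL_n(\BF_p)$}, Invent.\ Math.\ 88 (1987).
\bibitem{Orgogozo} F.~Orgogozo, \emph{Constructibilit\'e et mod\'eration uniformes en cohomologie \'etale}, Compos.\ Math.\ 155 (2019).
\bibitem{Pal} A.~P\'al, \emph{On the torsion of the Mordell--Weil group of the Jacobian of Drinfeld modular curves}, Doc.\ Math.\ 10 (2005).
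\bibitem{PG1} C.~Perret-Gentil, \emph{Integral monodromy groups of Kloosterman sheaves}, arXiv:1609.09628.
\bibitem{PG2} C.~Perret-Gentil, \emph{Roots of $L$-functions of characters over function fields, generic linear independence and biases}, arXiv:1903.05491.
\bibitem{PY} G.~Prasad, J.-K.~Yu, \emph{On quasi-reductive group schemes}, J.\ Algebraic Geom.\ 15 (2006).
\bibitem{Serre} J.-P.~Serre, \emph{Moursund lectures}, University of Oregon, 1998.
\bibitem{Vasiu} A.~Vasiu, \emph{Surjectivity criteria for $p$-adic representations I}, Manuscripta Math.\ 112 (2003).
\end{thebibliography}

\end{document}
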